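# Biharmonic orbits of commutative Hermann actions in arbitrary cohomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohno, Sakai and Urakawa studied biharmonic orbits of commutative Hermann actions in cohomogeneity one, and the singular ones in cohomogeneity two. We determine, in every cohomogeneity, exactly which of these actions have a proper biharmonic orbit. We prove that every symmetric space of compact type has a proper biharmonic *regular* isotropy orbit. For classical isotropy actions and Grassmannian actions we find proper biharmonic orbits in every positive-dimensional stratum of the orbit space, apart from one explicit family of strata.

## 1. Introduction

A submanifold is *biharmonic* if its inclusion is a critical point of the bienergy $\frac12\int|\tau|^2$, where $\tau$ is the tension field. It is *proper biharmonic* if, in addition, it is not minimal.

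### Setting

Let $G$ be a compact simply connected Lie group with commuting involutions $\theta_1,\theta_2$ and fixed groups $K_1,K_2$. We consider the same actions of $K_2$ on $G/K_1$ as [OSU2, Theorem 5.1], but with arbitrary cohomogeneity $r$. Thus either $\theta_1=\theta_2$ and $G/K_1$ is irreducible (an *isotropy action*), or one of the following holds:

- $G$ is simple and $\theta_1,\theta_2$ are not conjugate under an inner automorphism;
- the action is that of $K\times K$ on a simple group $U$, with $K$ a symmetric subgroup;
- the action is conjugation of a simple group $U$, twisted by an outer involution.

Let $\mathfrak a\cong\mathbb R^r$ be maximal abelian in the common $(-1)$-eigenspace of $\theta_1,\theta_2$. The roots of $\mathfrak a$ in $\mathfrak g^{\mathbb C}$ form an irreducible root system $\tilde\Sigma$. Let $m(\lambda)$ and $n(\lambda)$ be the dimensions of the $(+1)$- and $(-1)$-eigenspaces of $\theta_1\theta_2$ on the root space of $\lambda$. Both are zero if $\lambda$ is not a root. Put $\Sigma=\{m>0\}$ and $W=\{n>0\}$. For isotropy actions $W=\emptyset$.

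The *walls* $\lambda(x)\in\pi\mathbb Z$ ($\lambda\in\Sigma$) and $\alpha(x)\in\frac\pi2+\pi\mathbb Z$ ($\alpha\in W$) cut $\mathfrak a$ into simplices. Any one closed simplex parametrizes the orbits [I]. Its relatively open *faces* are the strata of the orbit space. The interior consists of the *regular* orbits, which have codimension $r$. Each face contains exactly one minimal orbit [HTST, I].

### Previous results

Biharmonic orbits for $r=1$ were classified in [OSU1]; see [IS, BS] for other cohomogeneity one results. The paper [OSU2] derives the biharmonic equation for all $r$ and treats the three edges of the triangle when $r=2$. Its Theorem 5.1 says that each edge contains zero, one or two proper biharmonic orbits. Ohno [O] obtained product examples among orbits of reducible isotropy representations in spheres.

These results reduce to one equation in one unknown. For the general system, Ohno [O, §3] remarks that even if it had a potential, it would be difficult to distinguish proper solutions from minimal ones. We find a potential for Hermann actions and make that distinction.

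### New results

**Theorem 1.** Let $\delta$ be the highest root of $\tilde\Sigma$. The action has a proper biharmonic orbit if and only if
$$\big(m(\delta)-n(\delta)\big)^2>4\,m(\delta/2)\,n(\delta).\tag{1}$$

**Theorem 2.** The isotropy action of every symmetric space of compact type has a proper biharmonic regular orbit. In particular, every compact simple Lie group has a proper biharmonic regular conjugacy class.

We say that an action has *Grassmann data* if, in orthonormal coordinates after scaling the metric, all multiplicities of positive roots vanish except possibly
$$m(e_i\pm e_j)=\beta>0,\qquad m(e_i)=m_1,\qquad n(e_i)=n_1,\qquad m(2e_i)=m_2 .$$
This includes all isotropy actions of types $B_r,C_r,BC_r,D_r$. It also includes the action of the connected stabilizer of $\mathbb K^p\oplus\mathbb K^q$ on the Grassmannian of $r$-planes in $\mathbb K^{p+q}$, for $r\le p,q$. There $\beta=\dim_{\mathbb R}\mathbb K$ and $(m_1,n_1,m_2)=(\beta(p-r),\beta(q-r),\beta-1)$.

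When $m_2=0$, call a $k$-dimensional face *split* if its tangent space is spanned by $k$ of the $e_i$. The other coordinates are then constants in $\frac\pi2\mathbb Z$. If $k_0$ of them lie in $\pi\mathbb Z$ and $k_1$ do not, put
$$a=m_1/\beta+2k_0,\qquad b=n_1/\beta+2k_1,\qquad \kappa=2(k-1)+a+b .$$
Call the split face *exceptional* if $a=b>0$ and
$$(k-1)(\kappa-k-1)(5\kappa-6)\le(\kappa-1)(\kappa-2)(\kappa-3).\tag{2}$$

**Theorem 3.** In every cohomogeneity, each edge contains at most two proper biharmonic orbits. Moreover, let $P$ be any of the $2^{r+1}-r-2$ faces of positive dimension.

1. For an isotropy action of type $A_r$, $P$ contains a proper biharmonic orbit. For $r\ge2$ there are at least $2(r+1)$ regular ones.
2. For Grassmann data with $m_2>0$, $P$ contains at least two proper biharmonic orbits.
3. Consider Grassmann data with $m_2=0$ and $\beta\mid m_1,n_1$, where $r\ge4$ if $m_1=n_1=0$. If $P$ is not exceptional, it contains a proper biharmonic orbit. Exceptional faces of dimension at most two contain none.

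The counts refer to distinct orbits, which may be congruent. There are no exceptional faces when $(m_1-n_1)/\beta$ is odd. We do not decide the exceptional faces of dimension at least three; Theorems 1 and 2 do not depend on them.

Section 6 corrects the result of [OSU2] on $(K_2\times K_1)$-orbits in $G$. All references to the contents of [OSU2] are to its arXiv version.

## 2. A potential for the biharmonic equation

We identify $\mathfrak a$ with its dual and write $\alpha^\vee=2\alpha/|\alpha|^2$. The multiplicities obey the following rules [I, BI].

- **(S1)** If $\alpha\in\Sigma$, the reflection $s_\alpha$ preserves $m$ and $n$.
- **(S2)** If $\alpha\in W$, then $(m,n)(s_\alpha\lambda)$ equals $(m,n)(\lambda)$ when $\langle\lambda,\alpha^\vee\rangle$ is even, and $(n,m)(\lambda)$ when it is odd.

In particular $m+n$ is Weyl invariant. By irreducibility there is $c>0$ such that
$$\sum_{\lambda>0}(m+n)(\lambda)\,\langle\lambda,\xi\rangle\lambda=c\,\xi\qquad(\xi\in\mathfrak a).\tag{3}$$

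Consider the affine functions $\ell=\lambda$ with weight $m_\ell=m(\lambda)$, for $\lambda\in\Sigma^+$, and $\ell=\alpha+\frac\pi2$ with weight $m_\ell=n(\alpha)$, for $\alpha\in W^+$. Let $\bar\ell$ be the linear part of $\ell$. Call $\ell$ *active* on a face $P$ if $\sin\ell\ne0$ there, and write $\sum'$ for a sum over the active $\ell$.

By [I] and [OSU2, Theorems 3.4 and 4.1], the orbit of $x\in P$ has tension field
$$\tau=-\sum\nolimits' m_\ell\cot\ell(x)\,\bar\ell,\tag{4}$$
and it is biharmonic if and only if
$$\sum\nolimits' m_\ell\big(\cot^2\ell(x)-1\big)\langle\bar\ell,\tau\rangle\,\bar\ell=0.\tag{5}$$

Let $V$ be the tangent space of $P$, that is, the orthogonal complement of the inactive $\bar\ell$. As in [HTST, I], we use the convex function
$$F=-\sum\nolimits' m_\ell\log|\sin\ell|,\qquad \nabla F=\tau,\qquad M:=\operatorname{Hess}F=\sum\nolimits' m_\ell\csc^2\ell\ \bar\ell\otimes\bar\ell .$$
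By (S1) and (S2), $F$ is invariant under reflection in every wall containing $P$. Hence $\tau\in V$ and $MV\subset V$. From now on we restrict $F$ to $P$ and $M$ to $V$.

The operator $M$ is positive definite, and $F\to\infty$ at the boundary of the bounded convex set $P$. So $F-\langle y,\cdot\rangle$ has a unique critical point for each $y\in V$. Thus $\tau:P\to V$ is a diffeomorphism. Let $x^0=\tau^{-1}(0)$, which gives the minimal orbit.

**Lemma 4.** The biharmonic orbits in $P$ are the critical points of
$$\Phi=\tfrac12|\nabla F|^2-2cF ,$$
and $\Phi\to+\infty$ at $\partial P$. Hence $P$ contains a proper biharmonic orbit whenever $x^0$ is not a minimum of $\Phi$. This is the case if $M(x^0)$ has an eigenvalue less than $2c$.

*Proof.* By (3), the left side of (5) equals $(M-2c)\tau=\nabla\Phi$. Convexity gives $F(x)\le F(x^0)+D|\tau(x)|$, where $D=\operatorname{diam}P$. Therefore
$$\Phi\ge\tfrac12|\tau|^2-2cD|\tau|-2cF(x^0),$$
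which tends to infinity at $\partial P$. Finally, $\operatorname{Hess}\Phi=M(M-2c)$ at $x^0$. ∎

All of this also applies to the fixed set of an isometry of $P$ preserving $F$. Indeed $\nabla F$ and $\nabla\Phi$ are tangent to that set, so critical points of the restriction of $\Phi$ are critical in $P$.

**Lemma 5.** On $P$, or on such a fixed set, suppose that $M(x^0)$ has an eigenvalue less than $2c$. Suppose also that, in some orthonormal affine coordinates, all off-diagonal entries of $M$ are everywhere negative. Then $\Phi$ has a critical point where all components of $\tau$ are positive, and one where they are all negative.

*Proof.* For large $t$ we have $M=t(I-B)$, where $B$ has positive entries and spectrum in $(0,1)$. By the Neumann series, $M^{-1}$ has positive entries.

Use $y=\tau$ as coordinate. Then $\nabla_y\Phi=y-2cM^{-1}y$. The Hessian at $y=0$ is $I-2cM(x^0)^{-1}$, which is negative on the positive Perron eigenvector of $M(x^0)^{-1}$. So the minimum of $\Phi$ on the closed positive orthant is attained at some $y\ne0$.

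If $y_i=0$ there, then $\partial\Phi/\partial y_i=-2c(M^{-1}y)_i<0$, contradicting minimality. So the minimum is interior. The negative orthant is treated in the same way. ∎

On an edge parametrized by arc length, the proper biharmonic orbits are the solutions $x\neq x^0$ of $F''=2c$. Since $\csc^2$ is strictly convex, so is $F''$, and there are at most two solutions. This proves the first assertion of Theorem 3.

## 3. Proof of Theorem 1

Put $p=m(\delta)$, $q=n(\delta)$ and $\mu=m(\delta/2)$. Note that $p+q>0$.

### Case I: $q=0$, or $p=\mu=0$

Here (1) holds, and we must find a proper biharmonic orbit.

Suppose first that $p=\mu=0$. Then (S2) with $\alpha=\delta$ gives $n(\delta/2)=0$, so $\tilde\Sigma$ is reduced. As $\delta$ is conjugate to a simple root, there is a coweight $\omega$ with $\delta(\omega)=1$. Moving the origin to $\frac\pi2\omega$ interchanges $m(\lambda)$ and $n(\lambda)$ in (4) and (5) whenever $\lambda(\omega)$ is odd. The new origin lies on a wall orthogonal to $\delta$. So in all of Case I we may assume that $q=0<p$ and that $s_\delta$ preserves $m$ and $n$.

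A positive root $\lambda\ne\delta$ has $\langle\lambda,\delta^\vee\rangle\in\{0,1\}$. Let $M_1$ and $N_1$ be the sums of $m$ and $n$ over the roots with value $1$. The map $\lambda\mapsto-s_\delta\lambda=\delta-\lambda$ permutes these roots and preserves multiplicities. Hence at $x=\theta\delta/|\delta|^2$, for $0<\theta<\pi$,
$$\tau=\Big(-p\cot\theta-\tfrac{M_1}2\cot\tfrac\theta2+\tfrac{N_1}2\tan\tfrac\theta2\Big)\delta .$$
The left side of (5) is $f(\theta)\langle\delta,\tau\rangle\delta$, where
$$f(\theta)=p(\cot^2\theta-1)+\tfrac{M_1}4\big(\cot^2\tfrac\theta2-1\big)+\tfrac{N_1}4\big(\tan^2\tfrac\theta2-1\big).$$
We have $f(\pi/2)=-p<0$, and $f\to+\infty$ at both endpoints. So $f$ has at least two zeros. The coefficient of $\delta$ in $\tau$ is strictly increasing, so $\tau\neq0$ at one of them.

### Case II: $q>0$ and $p+\mu>0$

Now $s_\delta$ is the reflection in a root of $\Sigma$. Comparing (S1) and (S2) gives $m(\lambda)=n(\lambda)$ whenever $\langle\lambda,\delta^\vee\rangle$ is odd.

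The property $m(\lambda)=n(\lambda)$ is Weyl invariant. Every Weyl orbit of roots contains a root with $\langle\lambda,\delta^\vee\rangle=1$, except the orbit $\{\pm2e_i\}$ in types $C_r$ and $BC_r$ (including $C_1=A_1$). The roots $2e_i$ pair evenly with all coroots. Consequently $m=n$ on all roots, except possibly on these roots $\pm2e_i$, where $(m,n)=(p,q)$.

We first examine (1) when $\tilde\Sigma=BC_r$. Here $\mu>0$, and $\Sigma\supset B_r$ is the irreducible restricted root system of the symmetric pair $(G^{\theta_1\theta_2},K_1\cap K_2)$. By Cartan's classification [H, Chapter X], one of the following holds:

- $p\le1$;
- $p=3$ and $\mu\ge4$;
- $(\mu,p)=(8,7)$ and $r=1$.

An $\mathfrak{sl}_2$-triple for the root $\delta/2\in\Sigma$ acts on the $(-1)$-eigenspace of $\theta_1\theta_2$ in $\mathfrak g^{\mathbb C}$. Unimodality of its weight multiplicities along $\mathbb R\delta$ gives $q\le n(\delta/2)=\mu$.

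If $p\le q$, then $(p-q)^2\le q^2<4\mu q$. If $q<p=3$, then $(p-q)^2\le4<4\mu q$. If $2\le q<p=7$, then $(p-q)^2\le25<4\mu q$. So Case II splits into the following three subcases.

**(a) $\tilde\Sigma=C_r$ and $p\ne q$.** Here (1) holds. At $x=\frac\pi8(1,\dots,1)$ we have $\tau=2(q-p)\sum e_i\ne0$. The roots $2e_i$ and $e_i+e_j$ take the value $\pi/4$, and the roots $e_i-e_j$ are orthogonal to $\tau$. So every term of (5) vanishes.

**(b) $\tilde\Sigma=BC_1$ and $(\mu,p,q)=(8,7,1)$.** Here (1) holds. With $\theta=\delta(x)$ we have $\tau=(\tan\theta-15\cot\theta)\delta$. Equation (5) holds if $15\cot^2\theta+\tan^2\theta=8$. So $\theta=\pi/3$ gives a proper biharmonic orbit.

**(c) Either $\tilde\Sigma$ is reduced and $m=n$, or $\tilde\Sigma=BC_r$ and $(p-q)^2<4\mu q$.** Here (1) fails. Suppose that (5) holds. Take its inner product with $\tau$, and group the terms according to the line $\mathbb R\bar\ell$. A line containing an inactive $\bar\ell$ is orthogonal to $\tau$ and may be omitted. On any other line let $\alpha$ be the longest positive root, and put $\theta=\alpha(x)$.

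If $\alpha/2$ is not a root, the line contributes
$$m(\alpha)(\cot\theta-\tan\theta)^2\langle\alpha,\tau\rangle^2 .$$
If $\alpha/2$ is a root, it contributes
$$\big((\mu+p)\cot^2\theta+q\tan^2\theta-p-q\big)\langle\alpha,\tau\rangle^2,$$
and the bracket is at least $2\sqrt{(\mu+p)q}-p-q>0$.

All contributions are nonnegative, so all vanish. Thus $(\cot\theta-\tan\theta)\langle\alpha,\tau\rangle=0$ on lines of the first kind, and $\langle\alpha,\tau\rangle=0$ on lines of the second kind. Taking the inner product of (4) with $\tau$ now gives $|\tau|^2=0$. ∎

## 4. Proof of Theorem 3

### 4.1. Type $A_r$

Put $N=r+1$ and $\mathfrak a=\mathbb R^N/\mathbb R(1,\dots,1)$. A common factor in the multiplicities does not affect (5), so we take $m=1$. Then $c=N$.

On $P$, the numbers $\zeta_j=e^{2\mathrm ix_j}$ take $\dim P+1\ge2$ distinct values $\zeta_I$, with multiplicities $k_I$. Put $Z=\sum_j\zeta_j$ and $S=\sum_Ik_I^2<N^2$. The vectors $\xi_1=(\operatorname{Re}\zeta_j)_j$ and $\xi_2=(\operatorname{Im}\zeta_j)_j$ are tangent to $P$.

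Since $(\zeta_j-\zeta_l)\cot(x_j-x_l)=\mathrm i(\zeta_j+\zeta_l)$, the equations $dF(\xi_1)=dF(\xi_2)=0$ at $x^0$ give $\sum_Ik_I(N-k_I)\zeta_I=0$. Hence $N|Z|\le S$, and so $|Z|^2<S$. Using $|\zeta_j-\zeta_l|^2=4\sin^2(x_j-x_l)$, we obtain at $x^0$
$$\sum_{\nu=1}^2\langle(M-2c)\xi_\nu,\xi_\nu\rangle=4\sum_{j<l,\ \zeta_j\ne\zeta_l}\cos2(x_j-x_l)=2(|Z|^2-S)<0 .$$
Lemma 4 gives a proper biharmonic orbit in $P$.

Now let $P$ be the open simplex, with $N\ge3$. It consists of the cyclically ordered $N$-tuples on $\mathbb R/\pi\mathbb Z$, up to rotation. The dihedral group of order $2N$ acts isometrically on $P$ and preserves $F$.

The fixed set of a reflection consists of configurations $\pm t_1,\dots,\pm t_k$ with $0<t_I<\pi/2$, possibly together with $0$ or $\pi/2$ or both. The $\sqrt2\,t_I$ are orthonormal coordinates on it. The off-diagonal entries of $M$ are positive multiples of
$$\csc^2(t_I+t_J)-\csc^2(t_I-t_J)<0.\tag{6}$$
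The vector $v=(\sin2x_j)_j$ is nonzero, has sum zero, and is tangent to this fixed set. We have $dF(v)=-(N-1)\sum\cos2x_j$. Differentiating along $v$ at $x^0$ gives $\langle Mv,v\rangle=2(N-1)|v|^2<2c|v|^2$.

Lemma 5 thus gives two proper biharmonic orbits for each of the $N$ reflections. At each of them, $\{j:\tau_j>0\}$ is a nonempty proper cyclic interval. No nontrivial cyclic shift preserves such an interval, so none of these points is fixed by two different reflections. The $2N$ points are therefore distinct. This proves part 1.

### 4.2. Grassmann data: the second-order argument

Put $z_i=\cos2x_i$ and $v_i=\sin2x_i$. The vector field $v=(v_i)$ is tangent to every wall, hence to $P$. In particular, a coordinate that is constant on $P$ lies in $\frac\pi2\mathbb Z$. We have
$$(v_i\pm v_j)\cot(x_i\pm x_j)=z_i+z_j,\qquad 2v_i\cot2x_i=2z_i,$$
$$v_i\cot x_i=z_i+1,\qquad -v_i\tan x_i=z_i-1 .$$
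Summing over the active terms gives $dF(v)=-\sum\kappa_iz_i+\text{const}$ on $P$, with constants
$$\kappa_i\le2\beta(r-1)+m_1+n_1+2m_2=c-2m_2 .$$
The inequality is strict if some inactive term involves $x_i$. Differentiating along $v$ at $x^0$ gives
$$\langle Mv,v\rangle=2\sum\kappa_iv_i^2 .\tag{7}$$

Suppose $m_2>0$. We may take the simplex to be $\frac\pi2\ge x_1\ge\dots\ge x_r\ge0$. The nonconstant coordinates on $P$ form blocks of sizes $k_I$, with common values $t_I\in(0,\pi/2)$. So $v\ne0$, and (7) is less than $2c|v|^2$. In the orthonormal coordinates $\sqrt{k_I}\,t_I$, the off-diagonal entries of $M$ are positive multiples of (6). Lemma 5 proves part 2.

Suppose $m_2=0$ and $P$ is not split. Then some inactive term $x_i\pm x_j$ involves a nonconstant coordinate $x_i$, so $\kappa_i<c$. Also $v_i\ne0$, since otherwise $x_i\mp x_j$ would be inactive too and $x_i$ would be constant. Now (7) and Lemma 4 give a proper biharmonic orbit.

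### 4.3. Split faces

Divide the multiplicities by $\beta$. On a split face we then have $c=\kappa$ and, up to a constant,
$$F=-\sum_{i<j\le k}\log|z_i-z_j|-\frac a2\sum_{i\le k}\log(1-z_i)-\frac b2\sum_{i\le k}\log(1+z_i).$$
Call this *the model $(k,a,b)$*. Here $a,b$ are nonnegative integers, and the substitution $x_i\mapsto\frac\pi2-x_i$ interchanges them. Using signed permutations and translations by $\pi e_i$, we may assume that $P$ contains $\{\frac\pi2>x_1>\dots>x_k>0\}$.

Assume for now that $a,b\ge1$, so that $P$ equals this set. Then $F$ is Stieltjes' energy for the zeros of Jacobi polynomials, and we use its classical power-sum identities. Put $p_j=\sum z_i^j$, $e=a-b$ and $X_j=(z_i^jv_i)_i$. The derivative of $z_i$ along $X_j$ is $2z_i^j(z_i^2-1)$. Hence
$$\begin{aligned}
-dF(X_0)&=\kappa p_1+ke,\\
-dF(X_1)&=(\kappa-1)p_2+p_1^2+ep_1-k(k-1),\\
-dF(X_2)&=(\kappa-2)p_3+2p_1p_2+ep_2-2(k-1)p_1,\\
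-dF(X_3)&=(\kappa-3)p_4+2p_1p_3+p_2^2+ep_3-(2k-3)p_2-p_1^2 .
\end{aligned}\tag{8}$$
The gradient of the first identity gives, everywhere on $P$,
$$(Mv)_i=2\kappa v_i-2z_i\tau_i,\qquad\text{and so}\qquad d\Phi(v)=-2\sum z_i\tau_i^2 .\tag{9}$$
Thus $\operatorname{Hess}\Phi(x^0)$ is degenerate, and we need higher-order terms. Let $\psi_t$ be the flow of $v$. In the expansions below, the coefficients are evaluated at $x^0$, where all four expressions in (8) vanish.

**The case $a\ne b$.** By (9),
$$\frac d{dt}\Phi(\psi_tx^0)=-8\kappa^2(p_1-p_3)t^2+O(t^3).$$
The first and third identities in (8) give
$$(\kappa-2)(p_1-p_3)=-\frac{a-b}{\kappa}\,(a+b-2)(k-p_2).$$
This is nonzero, because $a+b\ge3$ and $p_2<k$. So $x^0$ is not a minimum, and Lemma 4 applies.

**The case $a=b$, $k\ge2$.** Here $\kappa\ge4$. Put $w=X_1(x^0)$. From (8) we get
$$p_1=p_3=0,\qquad p_2=\frac{k(k-1)}{\kappa-1},\qquad(\kappa-3)(p_2-p_4)=p_2(\kappa-2k+p_2).$$
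Therefore
$$\frac{|w|^2}{|v|^2}=\frac{p_2-p_4}{k-p_2}=\frac{(k-1)(\kappa-k-1)}{(\kappa-1)(\kappa-3)}.\tag{10}$$
The gradient of the second identity in (8) gives $Mw=4(\kappa-1)w$ at $x^0$.

Consider $x(t,s)=\psi_t(x^0+sw)$, and write $O_j$ for $O\big((|t|+|s|^{1/2})^j\big)$. Along the flow,
$$\dot z_i=-2v_i^2,\qquad\dot v_i=2z_iv_i,\qquad\dot\tau_i=2\kappa v_i-2z_i\tau_i .$$
In particular $\ddot\tau=0$ at $x^0$. It follows that
$$\tau(x(t,s))=2\kappa tv+4(\kappa-1)sw+O_3,\qquad z_i(x(t,s))=z_i-2tv_i^2+O_2 .$$
Insert these in (9) and integrate in $t$. At $t=0$, use $\operatorname{Hess}\Phi(x^0)=M(M-2\kappa)$. Since $\sum v_i^4=|v|^2-|w|^2$, the result is
$$\begin{aligned}\Phi(x(t,s))-\Phi(x^0)={}&4\kappa^2(|v|^2-|w|^2)t^4-16\kappa(\kappa-1)|w|^2t^2s\\&+4(\kappa-1)(\kappa-2)|w|^2s^2+O_5 .\end{aligned}$$
For $s=2\kappa t^2/(\kappa-2)$ this equals
$$4\kappa^2\Big(|v|^2-\frac{5\kappa-6}{\kappa-2}|w|^2\Big)t^4+O(|t|^5).$$
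By (10), the coefficient of $t^4$ is negative exactly when (2) fails, and then Lemma 4 applies. In particular this covers the model $(k,2,2)$ for all $k\ge2$. There the left side of (2) exceeds the right side by $2k^3+4k^2-8k-4>0$.

**The case $ab=0$.** We may assume $b=0$. The reflection $x_1\mapsto\pi-x_1$ preserves $P$ and $F$. On its fixed set we obtain the model $(k-1,a,2)$, with the same $\kappa$. For $a\ge1$, the previous cases settle every model except $(1,a,0)$ and $(2,2,0)$. For these two, Lemma 4 applies directly:

- in the model $(1,a,0)$, $F''(x^0)=a<2\kappa$;
- in the model $(2,2,0)$, $x^0=(\frac\pi2,\frac\pi4)$ and $M_{11}=6<8=2\kappa$.

If $a=b=0$, then $k=r\ge4$. We also restrict to the fixed set of $x_k\mapsto-x_k$, and obtain the model $(k-2,2,2)$, which was settled above.

**Exceptional faces with $k\le2$.** If $k=1$ and $a=b\ge1$, then (2) always holds. Here $F''=4a\csc^22x\ge2\kappa$, with equality only at $x^0$. So there is no proper biharmonic orbit.

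If $k=2$, then (2) means $a\ge3$. Put $A=\sin^2(x_1-x_2)$ and $B=\sin^2(x_1+x_2)$. Then $0<A<B\le1$ and $F=-\frac12\log AB-a\log(B-A)+\text{const}$.

On the line of symmetry $B=1$, a proper solution would satisfy $\cot^2\xi+2a\tan^2\xi=1$ with $\xi=x_1-x_2$. This is impossible. Where $B<1$, use the local coordinates $\sigma=A+B$ and $T=4a^2AB/(B-A)^2$. Up to additive constants,
$$\begin{aligned}\Phi&=\frac1A+\frac1B+\frac{4a^2(A+B-2AB)}{(B-A)^2}-2\kappa F\\&=\frac{4(a^2+T)(1+T)}{\sigma T}-2T+\kappa^2\log\sigma+\kappa\log T-\frac{\kappa^2}2\log(a^2+T).\end{aligned}$$
Since $\kappa=2a+2$, a critical point satisfies
$$\sigma=\frac{(a^2+T)(1+T)}{(a+1)^2T},\qquad(T-2a-1)\big(T^2-aT-a^2(a+1)\big)=0 .$$
For this value of $\sigma$,
$$4(a+1)^4T(1-A)(1-B)=(T-2a-1)\big(T^2-(3a^2+6a+1)T+a^2(2a+3)\big).$$
The left side is positive. So $T\ne2a+1$, and hence $T^2=aT+a^2(a+1)$. As $a\ge3$, this forces $T>2a+1$. The last factor on the right then equals $3a^3+4a^2-(3a^2+5a+1)T<0$, a contradiction. This completes the proof of Theorem 3. ∎

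## 5. Proof of Theorem 2

Biharmonicity is local and is preserved by products. So we may assume that the space is simply connected and irreducible.

Theorem 3 covers types $A_r$, $C_r$ (including $B_2$) and $BC_r$. It also covers $B_r$ for $r\ge3$, where $\beta=1$ or $\beta=m_1=2$, and $D_r$ for $r\ge4$. In these last two types the open simplex has $b=0$, so it is not exceptional.

It remains to treat $G_2,F_4,E_6,E_7,E_8$. We find a local minimum of $\Phi$ inside a ball about the origin that does not contain $x^0$.

### Moments of the roots

Normalize the long roots by $|\alpha|^2=2$. The multiplicities $m_\alpha=m(\alpha)$ are constant, except in type $F_4$, where the ratio of short to long multiplicity is $\nu\in\{1,2,4,8\}$ [H]. Put
$$d=\sum_{\alpha>0}m_\alpha,\qquad R^2=d/c,$$
and let $\mathbb E$ denote the average over positive roots with weights $m_\alpha/d$.

These Weyl groups have no quartic invariants other than multiples of $|x|^4$. For $E_8$ the same holds in degree six [Hu, §3.7]. Integrating over a sphere therefore shows that, on each Weyl orbit of roots, the averages of $\alpha(x)^2$ and $\alpha(x)^4$ are
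$$\mu_1=\frac{|\alpha|^2|x|^2}r,\qquad\mu_2=\frac{3|\alpha|^4|x|^4}{r(r+2)}.\tag{11}$$
For $|x|=R$ we obtain $\alpha(x)^2\le2R^2$, $\mathbb E\,\alpha(x)^2=1$ and $\mathbb E\,\alpha(x)^4=Q$, with the following values.

| type | $2R^2$ | $Q$ |
|---|---|---|
| $G_2$ | $3$ | $15/8$ |
| $F_4$ | $8(1+\nu)/(2+\nu)\le7.2$ | $2(1+\nu)(4+\nu)/(2+\nu)^2\le9/4$ |
| $E_r$ | $r$ | $3r/(r+2)$ |

For $E_8$ we also have $\mathbb E\,\alpha(x)^6=15\cdot8^3/(8\cdot10\cdot12)=8$.

Let $C$ be the open Weyl chamber, and put
$$\Omega=C\cap\{|x|\le R\},\qquad S=C\cap\{|x|=R\}.$$
Since $2R^2\le8<\pi^2$, the set $\Omega$ lies in the open simplex. By Lemma 4, $\Phi$ attains a minimum on $\Omega$. It suffices to show that $\tau\ne0$ on $\Omega$, and that the minimum is not attained on $S$.

### Elementary bounds

Write $y=t^2$ and define
$$g(y)=\log\frac t{\sin t},\qquad h(y)=\csc^2t-\frac1{t^2},\qquad j(y)=1-t\cot t .$$
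For $y<\pi^2$ these are power series in $y$ with nonnegative coefficients. They begin
$$g=\frac y6+\frac{y^2}{180}+\cdots,\qquad h=\frac13+\frac y{15}+\frac{2y^2}{189}+\cdots,\qquad j=\frac y3+\cdots .$$
Truncations are therefore lower bounds. We also have
$$\begin{aligned}
g&\le\frac y6+\frac{y^2}{85}\quad(y\le7.2),&\qquad g&\le\frac y6+\frac{y^2}{180}+\frac{y^3}{900}\quad(y\le8),\\
h&\le\frac13+\frac y{15}+\frac{y^2}{29}\quad(y\le\tfrac{16}3),&\qquad j&\le\frac y3+\frac{y^2}8\quad(y\le8).
\end{aligned}\tag{12}$$
By positivity of the coefficients, each bound need only be checked at its right endpoint. The inequalities $\sin\sqrt{7.2}>0.442$, $\sin\sqrt8>0.308$ and $\sin\sqrt{16/3}>0.739$ give
$$g(7.2)<1.804,\qquad g(8)<2.22,\qquad h(16/3)<1.65,\qquad j(8)<10.2 .$$
The corresponding right sides of (12) exceed $1.809$, $2.25$, $1.66$ and $10.6$.

### Step 1: $\Omega$ contains no minimal orbit

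For $x\in\Omega$, (4) and (12) give
$$-\langle\tau,x\rangle=d\big(1-\mathbb E\,j(\alpha(x)^2)\big)\ge d\Big(1-\frac13-\frac Q8\Big)>0 .$$

### Step 2: separating the Euclidean part

We use the Calogero–Sutherland identity for reduced root systems [OP]:
$$|\nabla F|^2=\sum_{\alpha>0}m_\alpha^2|\alpha|^2\csc^2\alpha(x)+\text{const}.\tag{13}$$
To recall the proof, the difference between $|\nabla F|^2$ and the sum has at most simple poles along the walls. It is even under reflection in each wall, so it has no poles. It is thus a trigonometric polynomial that is bounded along generic imaginary rays, hence constant.

Put $F_0=-\sum m_\alpha\log\alpha(x)$ and $\Phi_0=\frac12|\nabla F_0|^2-2cF_0$. Rescaling (13) at the origin gives $|\nabla F_0|^2=\sum m_\alpha^2|\alpha|^2\alpha(x)^{-2}$. Hence
$$\Phi=\Phi_0-2cd\,\mathbb E\,g(\alpha(x)^2)+\frac12\sum_{\alpha>0}m_\alpha^2|\alpha|^2h(\alpha(x)^2)+\text{const}.\tag{14}$$

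Let $u$ minimize $F_0$ on $S$, and put $x_*=\sqrt{2/3}\,u\in\Omega$. We compare each term of (14) at an arbitrary $x\in S$ with its value at $x_*$.

### Step 3: the term $\Phi_0$

Let $\xi\perp x$ be a unit vector. We have $\mathbb E\,\alpha(\xi)^2=R^{-2}$, and polarizing the fourth moment gives $\mathbb E\,\alpha(\xi)^2\alpha(x)^2=Q/(3R^2)$. Also $\langle\nabla F_0,x\rangle=-d$. By Cauchy–Schwarz, the Hessian of $F_0$ on the sphere satisfies
$$\operatorname{Hess}^SF_0(\xi,\xi)=d\,\mathbb E\frac{\alpha(\xi)^2}{\alpha(x)^2}+\frac d{R^2}\ge\frac d{R^2}\Big(\frac3Q+1\Big)\ge2c .$$
The set $S$ is geodesically convex. If $L$ is the spherical distance from $x$ to $u$, then
$$F_0(x)-F_0(u)\le L|\nabla^SF_0(x)|-cL^2\le\frac{|\nabla^SF_0(x)|^2}{4c}.$$
Since $|\nabla F_0|^2=cd+|\nabla^SF_0|^2$ on $S$, this shows that $\Phi_0(x)\ge\Phi_0(u)$.

By homogeneity, $|\nabla F_0(x_*)|^2=\frac32cd$ and $F_0(x_*)=F_0(u)+\frac d2\log\frac32$. Therefore
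$$\Phi_0(x)-\Phi_0(x_*)\ge cd\Big(\log\frac32-\frac14\Big).\tag{15}$$

### Step 4: the other two terms

We have $\mathbb E\,g(\alpha(x_*)^2)\ge\frac19+\frac Q{405}$. Outside type $E_8$, we have $Q\le\frac73$, and (12) gives $\mathbb E\,g(\alpha(x)^2)\le\frac16+\frac Q{85}$. In type $E_8$, we have $Q=\frac{12}5$, and (12) gives $\mathbb E\,g(\alpha(x)^2)\le\frac16+\frac Q{180}+\frac8{900}$. In all cases,
$$2\,\mathbb E\,g(\alpha(x)^2)-2\,\mathbb E\,g(\alpha(x_*)^2)\le\frac19+0.0434 .\tag{16}$$

For the last term of (14), fix a Weyl orbit of roots. By (11) and the table, $\mu_2/\mu_1\le6R^2/(r+2)<4$ on $S$. Also $\alpha(x_*)^2\le16/3$. So the orbit average of $h(\alpha(x)^2)-h(\alpha(x_*)^2)$ is at least
$$\frac{\mu_1}{45}+\Big(\frac2{189}-\frac4{261}\Big)\mu_2\ge\frac{\mu_1}{45}-\frac{\mu_2}{200}>0 .\tag{17}$$

Combining (14)–(17), for every $x\in S$ we get
$$\Phi(x)-\Phi(x_*)\ge cd\Big(\log\frac32-\frac{13}{36}-0.0434\Big)>0,$$
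because $\log\frac32-\frac{13}{36}>0.0443$. So the minimum of $\Phi$ on $\Omega$ is interior. It gives a regular biharmonic orbit, which is proper by Step 1. ∎

## 6. A correction concerning orbits in the group

Theorem 6.3 of [OSU2] lists proper biharmonic orbits of the action $(k_2,k_1)\cdot x=k_2xk_1^{-1}$ on $G$. It rests on Theorem 4.3 there, whose proof takes the curvature of a bi-invariant metric to be $-[[X,Y],Z]$. The correct formula is $-\frac14[[X,Y],Z]$. This does not affect criterion (5), which concerns $G/K_1$, but it changes the conclusion for $G$.

**Proposition 6.** In every cohomogeneity, each biharmonic $(K_2\times K_1)$-orbit in $G$ is minimal.

*Proof.* The tension field is parallel and is again given by (4) [OSU2, Corollary 3.8 and Proposition 3.11]. Let $B$ and $A$ be the second fundamental form and shape operator, and let $(e_i)$ be an orthonormal tangent basis. By [OSU2, Theorem 2.1], the orbit is biharmonic if and only if
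$$\sum_iR(\tau,e_i)e_i=\sum_iB(A_\tau e_i,e_i).$$
The right side is computed in the proof of [OSU2, Theorem 4.3]. It equals $\sum'm_\ell(\frac12+\cot^2\ell)\langle\bar\ell,\tau\rangle\bar\ell$.

On the left, each active $\ell$ accounts for $2m_\ell$ tangent directions, each contributing $\frac14\langle\bar\ell,\tau\rangle\bar\ell$. The remaining directions commute with $\tau$. So the equation becomes
$$\sum\nolimits'm_\ell\cot^2\ell\,\langle\bar\ell,\tau\rangle\bar\ell=0 .$$
Taking the inner product with $\tau$ gives $\cot\ell\,\langle\bar\ell,\tau\rangle=0$ for every active $\ell$. By (4), $|\tau|^2=0$. ∎

For example, when $G=SU(2)=S^3$ and $K_1=K_2=U(1)$, the regular orbits are flat tori. The proposition then agrees with the theorem of [CMO] that proper biharmonic surfaces in $S^3$ are parts of small spheres.

## References

[BI] K. Baba, O. Ikawa, *Compact symmetric triads and symmetric triads with multiplicities*, arXiv:2506.02511.

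[BS] J. M. Balado-Alves, A. Siffert, *Construction of r-harmonic submanifolds*, arXiv:2404.02535.

[CMO] R. Caddeo, S. Montaldo, C. Oniciuc, *Biharmonic submanifolds of $S^3$*, Internat. J. Math. 12 (2001), 867–876.

[H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.

[HTST] D. Hirohashi, H. Tasaki, H. Song, R. Takagi, *Minimal orbits of the isotropy groups of symmetric spaces of compact type*, Differential Geom. Appl. 13 (2000), 167–177.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[I] O. Ikawa, *The geometry of symmetric triad and orbit spaces of Hermann actions*, J. Math. Soc. Japan 63 (2011), 79–136.

[IS] J. Inoguchi, T. Sasahara, *Biharmonic hypersurfaces in Riemannian symmetric spaces I, II*, Hiroshima Math. J. 46 (2016), 97–121; 47 (2017), 349–378.

[O] S. Ohno, *Biharmonic orbits of isotropy representations of symmetric spaces*, Kodai Math. J. 42 (2019), 48–63; arXiv:1704.07541.

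[OP] M. A. Olshanetsky, A. M. Perelomov, *Quantum integrable systems related to Lie algebras*, Phys. Rep. 94 (1983), 313–404.

[OSU1] S. Ohno, T. Sakai, H. Urakawa, *Biharmonic homogeneous hypersurfaces in compact symmetric spaces*, Differential Geom. Appl. 43 (2015), 155–179.

[OSU2] S. Ohno, T. Sakai, H. Urakawa, *Biharmonic homogeneous submanifolds in compact symmetric spaces and compact Lie groups*, arXiv:1612.01063; journal version, Hiroshima Math. J. 49 (2019), 47–115.
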